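\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\kn}{K_{n,n}}
\newcommand{\cS}{\mathcal S}

\title{A short proof that 5 monochromatic cycles almost partition a 3-edge-coloured $K_{n,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Lang, Schaudt and Stein proved that every 3-edge-coloured $\kn$ has 5 disjoint monochromatic cycles missing only $o(n)$ vertices, and that for large $n$ it can be partitioned into 18 monochromatic cycles. We give a short proof of both statements, which also lowers 18 to 12.
\end{abstract}

\section{Introduction}

The monochromatic cycle partition problem asks how many disjoint monochromatic cycles are needed to cover the vertices of an $r$-edge-coloured graph $G$. Its roots lie in papers of Gerencs\'er and Gy\'arf\'as~\cite{GG67} and Gy\'arf\'as~\cite{Gya83}. (As is customary, we regard the empty set, a vertex and an edge as cycles.)

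For $G=K_n$, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} gave a bound depending only on $r$, and conjectured that $r$ cycles are enough. This is true for $r=2$, by a theorem of Bessy and Thomass\'e~\cite{BT10}, and false for all $r\geq 3$, by examples of Pokrovskiy~\cite{Pok14}. For $r=3$ it becomes true if $o(n)$ vertices may stay uncovered, as shown by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS11}.

\smallskip

For $G=\kn$, the first bound independent of $n$ is due to Haxell~\cite{Hax97}. It was improved by Peng, R\"odl and Ruci\'nski~\cite{PRR02}, and then to $4r^2$ for large $n$ by Lang and Stein~\cite{LS17}. For two colours, four cycles always suffice~\cite{BQT25}.

In the other direction, some colourings require $2r-1$ cycles~\cite{LSS17,Pok14}. For $r=3$, blow up a properly coloured $K_{3,3}$ so that the classes have sizes $n/3,n/3,n/3$ on one side and $7n/9,n/9,n/9$ on the other. Even to cover almost all of the last three classes takes $3+1+1$ cycles. (For $r=4$, Liu and Wu~\cite{LW26} recently found colourings with no partition into $2r-1$ monochromatic paths.)

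Lang, Schaudt and Stein~\cite{LSS17} proved the following theorem, with 18 in place of 12. Our aim is to give a short proof of it.

\begin{theorem}\label{thm:main}
Let the edges of $\kn$ be coloured with three colours. Then
\begin{enumerate}[\rm (a)]
\item\label{itm:a} there are five disjoint monochromatic cycles that leave only $o(n)$ vertices uncovered, and
\item\label{itm:b} for sufficiently large $n$, there are 12 disjoint monochromatic cycles that cover all vertices.
\end{enumerate}
\end{theorem}

To our knowledge, 18 was the best bound in (\ref{itm:b}) so far. The only results we use without proof are K\H{o}nig's theorem, Hoeffding's inequality and the Regularity Lemma.

\smallskip

Let us outline the proof and compare it with the original one. As in~\cite{LSS17}, we use \L uczak's method of connected matchings~\cite{Luc99}. A \emph{component} of an edge-coloured graph will always mean a connected component of the spanning subgraph formed by the edges of one colour. A \emph{connected matching} is a matching whose edges all belong to one component; in particular, it is monochromatic. The heart of the matter is the following lemma, which is also the key lemma of~\cite{LSS17}.

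\begin{lemma}\label{lem:key}
Every 3-edge-coloured $\kn$ has a perfect matching that is the union of at most five connected matchings.
\end{lemma}

In~\cite{LSS17} this is proved by a long analysis of how components can overlap. The whole analysis is then carried out again with error terms, since the reduced graph given by the Regularity Lemma is only almost complete. We replace both parts. In Section~\ref{sec:exact}, K\H{o}nig's theorem leads directly to a description of the critical colourings by lines in the affine plane $\mathbb Z_3^2$, where the matchings are easy to find. In Section~\ref{sec:robust}, we deduce the almost complete case by applying Lemma~\ref{lem:key} to a random sample of constant size.

Section~\ref{sec:cycles} contains the standard passage from matchings to cycles, which gives Theorem~\ref{thm:main}(\ref{itm:a}). Part~(\ref{itm:b}) is proved in Section~\ref{sec:all}. Following~\cite{EGP91,Hax97,LSS17}, we set aside a robustly Hamiltonian subgraph, red say, and apply (\ref{itm:a}) to the rest. We save six cycles by letting this subgraph take in all leftover vertices that send many red edges to it. This also removes the need for the results of~\cite{GRSS06b,PRR02} on which~\cite{LSS17} relies.

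\section{Partitioning into connected matchings}\label{sec:exact}

In this section we prove Lemma~\ref{lem:key}.

\subsection{Preliminaries}

Our colours are red, green and blue. A component may be a single vertex, and components of different colours count as different. So each vertex lies in exactly one component of each colour. A matching \emph{uses} a component if it contains one of its edges. Note that a connected matching of a subgraph is also a connected matching of the whole graph.

K\H{o}nig's theorem states that in a bipartite multigraph, a largest matching and a smallest vertex cover have the same size. The following way of applying it to components goes back to Gy\'arf\'as~\cite{Gya77}.

\begin{lemma}\label{lem:konig}
Let $W$ be a set of vertices in an edge-coloured graph, and consider only the components of two given colours. Then either at most two of these components cover $W$, or $W$ has three vertices no two of which share such a component.
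\end{lemma}

\begin{proof}
Take the components of the two colours as the vertices of a bipartite multigraph. For each $w\in W$, add an edge between the two components containing $w$. This multigraph has a vertex cover of size at most two or a matching of size three.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $K$ be an $r$-edge-coloured balanced complete bipartite graph, and let $\cS$ be a set of components such that every vertex lies in at least $r-1$ of them. Then $K$ has a perfect matching using at most $|\cS|+1$ components.
\end{lemma}

\begin{proof}
Let $M$ be a maximal matching in the union of the members of $\cS$. No edge of $K-V(M)$ belongs to a member of $\cS$, so each vertex of this graph sees only one colour in it. Being complete bipartite, $K-V(M)$ is therefore monochromatic. Add any of its perfect matchings to $M$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

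Let $K$ be a 3-edge-coloured $\kn$ with sides $X$ and $Y$, and assume for a contradiction that every perfect matching of $K$ uses at least six components. The \emph{type} of a vertex is the set of the three components containing it. Clearly,
\begin{equation}\label{eq:meet}
\text{the types of any $x\in X$ and $y\in Y$ intersect,}
\end{equation}
because both contain the component of the edge $xy$. Our first claim is also the first step in~\cite{LSS17}.

\begin{claim}\label{cla:three}
Each side meets at least three components of each colour.
\end{claim}

\begin{proof}
Otherwise, for some colour, red say, at most two components contain edges. Let $M$ be a maximal red matching. It uses at most two components, and $K':=K-V(M)$ has only green and blue edges.

Among any three vertices of $K'$, two share a green or blue component of $K'$. Indeed, either two of them are adjacent, or all three lie on one side, and then a vertex of the other side is joined to two of them in the same colour. So by Lemma~\ref{lem:konig}, two components of $K'$ cover $K'$. By Lemma~\ref{lem:greedy} with $r=2$, we can complete $M$ to a perfect matching using three more components, a contradiction.
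\end{proof}

\begin{claim}\label{cla:disjoint}
There are three vertices in $X$ with pairwise disjoint types.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:konig} to $X$, once for each pair of colours. Suppose first that for some pair, say green and blue, we obtain three vertices. Every $y\in Y$ sends at most one green and at most one blue edge to them, and hence at least one red edge. So their red components cover $Y$, and are distinct by Claim~\ref{cla:three}. These three vertices are as desired.

We may thus assume that for each pair of colours, two components cover $X$. By Claim~\ref{cla:three}, these two have different colours. So there are red components $R,R'$, green components $G,G'$ and blue components $B,B'$ with
\[
X\subseteq R\cup G',\qquad X\subseteq G\cup B',\qquad X\subseteq B\cup R'.
\]
By Claim~\ref{cla:three}, some $x^*\in X$ lies outside $R\cup R'$. It lies in $G'\cap B$ and also in $G\cup B'$, so $G=G'$ or $B=B'$. By cyclic symmetry, at most one of the equalities $R=R'$, $G=G'$, $B=B'$ fails, and we may assume that the last two hold. Then $x^*\in G\cap B$, and
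\begin{equation}\label{eq:X}
X\setminus G\subseteq R\cap B,\qquad X\setminus B\subseteq R'\cap G.
\end{equation}

Let $y\in Y$. By Claim~\ref{cla:three}, some $x\in X$ lies neither in $G$ nor in the green component of $y$. Then $x\in R\cap B$ and $xy$ is not green, so $y\in R\cup B$. In the same way, $y\in R'\cup G$. Also $y\in G\cup B$, since otherwise $y\in R$, and the types of $x^*$ and $y$ would be disjoint. Hence
\begin{equation}\label{eq:Y}
Y\setminus G\subseteq R'\cap B,\qquad Y\setminus B\subseteq R\cap G.
\end{equation}
By~\eqref{eq:X} and~\eqref{eq:Y}, every vertex of $K$ lies in at least two members of $\{R,R',G,B\}$. Now Lemma~\ref{lem:greedy} with $r=3$ gives a contradiction.
\end{proof}

The two configurations met in the next proof are those which appear, in other notation, at the end of the analysis in~\cite{LSS17}.

\begin{claim}\label{cla:plane}
On one of the sides exactly three types occur, and these are pairwise disjoint.
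\end{claim}

\begin{proof}
Index both the colours and the three vertices from Claim~\ref{cla:disjoint} by $\mathbb Z_3$. Identify the component of colour $c$ containing the $i$th vertex with the point $(c,i)\in\mathbb Z_3^2$. The types of the three vertices are then the three lines of slope~$0$.

By~\eqref{eq:meet}, the type of any $y\in Y$ consists of one point from each of these lines. As it has one point of each colour, it is the graph of a permutation of $\mathbb Z_3$. The six permutations are the maps $c\mapsto \pm c+d$, so the type of $y$ is a line of slope $1$ or $-1$.

By Claim~\ref{cla:three}, the types in $Y$ cover all nine points. A line of slope $1$ and a line of slope $-1$ cross in a point that lies on no other line of these slopes, so at least one of the two is a type in $Y$. It follows that for one of the two slopes, all three lines are types in $Y$. Replacing $i$ by $-i$ if necessary, we assume that this slope is~$1$. By~\eqref{eq:meet} again, the type of any $x\in X$ consists of one point from each line of slope $1$. So it is the graph of a function $f$ for which $c\mapsto f(c)-c$ is a permutation, that is, a line of slope $0$ or $-1$.

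If slope $-1$ is absent from one of the sides, we are done. So suppose that it occurs on both sides. Since distinct parallel lines are disjoint, \eqref{eq:meet} shows that only one line $D$ of slope $-1$ occurs as a type. Take any perfect matching of $K$, and keep only its edges at vertices of type $D$. These edges lie in the union of the three components in $D$. Extend them to a maximal matching $M$ of this union.

In $K-V(M)$, the types in $X$ have slope $0$ and those in $Y$ have slope $1$. Say there are $p$ of the former and $q$ of the latter. Each edge of $K-V(M)$ belongs to the component at which the types of its ends cross, and by maximality of $M$ this is not a point of $D$. So the $p+q$ lines meet $D$ in distinct points, which gives $p+q\leq 3$. Thus the edges of $K-V(M)$ lie in at most $pq\leq 2$ components. Any perfect matching extending $M$ now uses at most five components, a contradiction.
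\end{proof}

By Claim~\ref{cla:plane}, after possibly exchanging the sides, there are pairwise disjoint types $T_1,T_2,T_3$ and a partition $X=X_1\cup X_2\cup X_3$ such that all vertices of $X_i$ have type $T_i$. We may assume that $|X_1|\leq|X_2|\leq|X_3|$. By~\eqref{eq:meet}, each $y\in Y$ lies in exactly one component of $T_i$, and this component contains all edges from $y$ to~$X_i$.

Some component of $T_1$ contains at least $n/3\geq|X_1|$ vertices of $Y$. Match $X_1$ into these vertices, and let $Y'$ be the rest of $Y$. It remains to match $Y'$ to $X_2\cup X_3$ while avoiding two of the six components in $T_2\cup T_3$.

If some component of $T_2$ contains at least $|X_2|$ vertices of $Y'$, then we match $X_2$ into these vertices and $X_3$ to what is left. This avoids the other two components of $T_2$.

Otherwise $|Y'|<3|X_2|$, so some $C_3\in T_3$ contains fewer than $|X_2|$ vertices of $Y'$. Let $C_2\in T_2$ have the same colour as $C_3$. Then $C_2$ is disjoint from $C_3$, and contains fewer than $|X_2|\leq|X_3|$ vertices of $Y'$. Match $C_3\cap Y'$ into $X_2$, match $C_2\cap Y'$ into $X_3$, and pair up the remaining vertices arbitrarily. This avoids $C_2$ and~$C_3$.

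In both cases we have a perfect matching using at most five components. This contradiction proves Lemma~\ref{lem:key}.\qed

\section{Connected matchings in almost complete graphs}\label{sec:robust}

We now show that Lemma~\ref{lem:key} implies its own robust version. Reductions from almost complete to complete host graphs were obtained by Buci\'c, Letzter and Sudakov~\cite{BLS19}, who also use K\H{o}nig's theorem, and by Letzter~\cite{Let22}. Their results concern a single large connected matching, and are proved by adding edges. We take a random sample instead. The point is that five components can be named by just ten vertices of the sample, which allows a union bound of the kind used for sample compression by Littlestone and Warmuth~\cite{LW86}.

We need Hoeffding's inequality~\cite{Hoe63}: if $Z$ is a sum of at most $N$ independent $\{0,1\}$-valued random variables and $\lambda>0$, then $\Pr(Z\geq \mathbb EZ+\lambda)\leq e^{-2\lambda^2/N}$.

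\begin{lemma}\label{lem:robust}
For every $0<\rho<1$ there is a $\delta>0$ with the following property. If $\Gamma$ is a 3-edge-coloured bipartite graph with $m$ vertices on each side and at least $(1-\delta)m^2$ edges, then $\Gamma$ has a matching with at least $(1-\rho)m$ edges that uses at most five components.
\end{lemma}

\begin{proof}
Fix an integer $k\geq 20/\rho$ with $k^{10}e^{-\rho^2k/4}<1/2$, and set $\delta:=1/(2k^2)$. Suppose that $\Gamma$ has no such matching. By K\H{o}nig's theorem, for each set $\cS$ of at most five components we can fix a set $Q(\cS)$ of fewer than $(1-\rho)m$ vertices that meets all their edges.

Choose \emph{samples} $x_1,\dots,x_k$ from one side and $y_1,\dots,y_k$ from the other, uniformly and independently. Repetitions are allowed, and samples are counted with multiplicity. For a list $I$ of five pairs $(i,j)\in\{1,\dots,k\}^2$, let $\cS_I$ be the set of components that contain an edge $x_iy_j$ with $(i,j)\in I$. Call $I$ \emph{bad} if at least $k$ of the $2k$ samples lie in $Q(\cS_I)$.

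Fix $I$, and condition on the at most ten samples it refers to. This determines $Q(\cS_I)$. The number $Z$ of other samples in $Q(\cS_I)$ is a sum of at most $2k$ independent indicators, and
\[
\mathbb EZ\leq k|Q(\cS_I)|/m\leq(1-\rho)k.
\]
If $I$ is bad, then $Z\geq k-10\geq \mathbb EZ+\rho k/2$. So $I$ is bad with probability at most $e^{-\rho^2k/4}$. There are $k^{10}$ lists, and the probability that some $x_iy_j$ is not an edge is at most $\delta k^2=1/2$. Hence we can fix the samples so that no list is bad and every $x_iy_j$ is an edge.

Colour $K_{k,k}$ by giving the edge $(i,j)$ the colour of $x_iy_j$. Sending each vertex to its sample maps every component of $K_{k,k}$ into a component of $\Gamma$ of the same colour. By Lemma~\ref{lem:key}, $K_{k,k}$ has a perfect matching $M$ using at most five components. Let $I$ be a list containing an edge from each of them. For every $(i,j)\in M$, the edge $x_iy_j$ belongs to a member of $\cS_I$, so $x_i$ or $y_j$ lies in $Q(\cS_I)$. Thus $I$ is bad, a contradiction.
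\end{proof}

\section{From matchings to cycles}\label{sec:cycles}

Here we derive Theorem~\ref{thm:main}(\ref{itm:a}) from Lemma~\ref{lem:robust}. The method is \L uczak's~\cite{Luc99}, and we include the details for completeness.

A pair $(U,V)$ of disjoint vertex sets is \emph{$\eps$-regular} in a colour if, for all $U'\subseteq U$ and $V'\subseteq V$ with $|U'|\geq\eps|U|$ and $|V'|\geq\eps|V|$, the densities of that colour in $(U',V')$ and in $(U,V)$ differ by at most $\eps$. We use the multicolour version of Szemer\'edi's Regularity Lemma~\cite{KS96,Sze78} in its usual bipartite form. (One starts from the partition into the two sides, and discards surplus clusters on one side at the end.)

\begin{lemma}[Regularity Lemma]\label{lem:reg}
For every $\eps>0$ there is an $m_0$ such that the following holds for every 3-edge-coloured $\kn$ with $n\geq m_0$. For some $m\leq m_0$ and $s\geq(1-\eps)n/m$, each side contains $m$ disjoint sets of size $s$, called \emph{clusters}, such that all but at most $\eps m^2$ pairs of clusters from opposite sides are $\eps$-regular in all three colours.
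\end{lemma}

The \emph{reduced graph} $\Gamma$ has the clusters as vertices and these regular pairs as edges. Each edge receives a colour that has density at least $1/3$ in the pair. Let $\eps\leq 1/12$ and $t:=\lceil\eps s\rceil$. If $UV$ is an edge of $\Gamma$ of colour $c$, and $V'\subseteq V$ has at least $t$ vertices, then regularity implies that
\begin{equation}\label{eq:typical}
\begin{gathered}
\text{fewer than $t$ vertices of $U$ have}\\
\text{fewer than $|V'|/4$ neighbours of colour $c$ in $V'$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{itm:a})]
Given $0<\rho<1$, take $\delta$ from Lemma~\ref{lem:robust}, set $\eps:=\min\{\delta,\rho/12\}$, and let $n$ be large. By Lemma~\ref{lem:robust}, the reduced graph $\Gamma$ has a matching $M$ with at least $(1-\rho)m$ edges that uses at most five components. Set $q:=s-8t-3m$, and note that $q\geq(1-9\eps)s>0$, as $n$ is large.

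In each component used by $M$, take a closed walk that traverses every edge exactly twice. It visits each cluster at most $m$ times. Lengthen the walk by going back and forth $q$ more times along each edge of $M$ in this component. Every cluster lies in three components and in at most one edge of $M$. So altogether, the walks visit it at most $3m+q=s-8t$ times.

We turn the walks, one after the other, into disjoint monochromatic cycles of $\kn$, by choosing a new vertex of the cluster at each visit. At all times, every cluster has at least $8t$ unused vertices. Let $U_1U_2\dots U_\ell U_1$ be the current walk, so $\ell\geq 4$, and consider only edges of its colour. By~\eqref{eq:typical}, some unused $u_1\in U_1$ has at least $2t$ unused neighbours in each of $U_2$ and $U_\ell$. Reserve a set $N$ of $t$ such neighbours in $U_\ell$.

For $i=2,\dots,\ell-2$ in turn, the vertex $u_{i-1}$ has at least $t$ unused neighbours in $U_i\setminus N$. By~\eqref{eq:typical}, we can choose $u_i$ among them so that it has at least $2t$ unused neighbours in $U_{i+1}$. Finally, \eqref{eq:typical} with $V'=N$ gives an unused neighbour $u_{\ell-1}\in U_{\ell-1}$ of $u_{\ell-2}$ that has a neighbour $u_\ell\in N$. This closes the cycle.

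The number of vertices on the resulting cycles is at least
\[
2q|M|\geq 2(1-9\eps)(1-\rho)sm\geq 2(1-10\eps-\rho)n\geq 2(1-2\rho)n.
\]
As $\rho$ was arbitrary, the result follows.
\end{proof}

Note that these cycles have length at least four, so each of them has equally many vertices on the two sides.

\section{Covering the remaining vertices}\label{sec:all}

\subsection{Preliminaries}

We need two lemmas on cycles in uncoloured graphs. The first is a variant of a theorem of Haxell~\cite{Hax97}. Its proof adapts an argument of McDiarmid and Yolov~\cite{MY17} to bipartite graphs.

\begin{lemma}\label{lem:ham}
Let $k\geq 1$, and let $H$ be a non-empty balanced bipartite graph of minimum degree at least $2k$. If there is an edge between any two $k$-sets on opposite sides, then $H$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Adding edges between the sides preserves the hypotheses, so consider an edge-maximal counterexample. It is not complete bipartite, and therefore has a Hamilton path $v_1\dots v_\ell$ with non-adjacent ends. Let $I:=\{i: v_1v_i\in E(H)\}$ and $J:=\{j: v_jv_\ell\in E(H)\}$. These are subsets of $\{2,\dots,\ell-1\}$ of size at least $2k$. The elements of $I$ are even and those of $J$ are odd. Comparing the $k$th smallest elements of $I$ and $J$, we find $k$-sets $I'\subseteq I$ and $J'\subseteq J$ one of which lies entirely below the other.

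If $I'$ lies below $J'$, take an edge $v_{i-1}v_{j+1}$ with $i\in I'$ and $j\in J'$. Then
\[
v_1\dots v_{i-1}\,v_{j+1}\dots v_\ell\,v_jv_{j-1}\dots v_i\,v_1
\]
is a Hamilton cycle. If $J'$ lies below $I'$, take an edge $v_{i+1}v_{j+1}$ with $i\in I'$ and $j\in J'$. Then
\[
v_1\dots v_j\,v_\ell v_{\ell-1}\dots v_{i+1}\,v_{j+1}\dots v_i\,v_1
\]
is a Hamilton cycle. Either way we have a contradiction.
\end{proof}

\begin{lemma}[P\'osa~\cite{Pos63}]\label{lem:posa}
The vertices of a graph with independence number $\alpha$ can be partitioned into at most $\alpha$ cycles.
\end{lemma}

\begin{proof}
An end $v$ of a longest path has all its neighbours on the path. So some cycle, possibly a vertex or an edge, contains $v$ and all its neighbours. Deleting this cycle lowers the independence number, and we apply induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(\ref{itm:b})}

Let $n$ be large. Apply Lemma~\ref{lem:reg} with $\eps=1/200$, let $t=\lceil\eps s\rceil$ as before, and take any edge of the reduced graph, say a red one. From each of its two clusters delete exactly $t$ vertices, including all those with fewer than $s/4$ red neighbours in the other cluster. This is possible by~\eqref{eq:typical}. We obtain sets $U$ and $V$ of size $h:=s-t\geq 100t$ such that
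\begin{enumerate}[\rm (i)]
\item\label{itm:deg} every vertex of $U\cup V$ has at least $s/4-t\geq h/20$ red neighbours in $U\cup V$, and
\item\label{itm:hole} there is a red edge between any $t$-subset of $U$ and any $t$-subset of $V$.
\end{enumerate}

Apply part~(\ref{itm:a}) to $\kn-(U\cup V)$, whose sides have size $n-h\geq t$. As $t$ is at least a fixed positive fraction of $n$, we obtain five disjoint monochromatic cycles that cover all of this graph except for a set $L$ with $|L|\leq t$. Let $L_0$ consist of the vertices of $L$ with at least $h/20$ red neighbours in $U\cup V$.

We cover $L\setminus L_0$ with six cycles, using auxiliary graphs as in~\cite{EGP91}. Consider first its vertices on the side opposite to $U$. Let $L_1$ consist of those with at least $11h/20$ green neighbours in $U$, and $L_2$ of the others. Each vertex of $L_2$ then has at least $2h/5$ blue neighbours in $U$. Join two vertices of $L_1$ if they have at least $t$ common green neighbours in $U$, and two vertices of $L_2$ if they have at least $t$ common blue neighbours in $U$.

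Any two vertices of $L_1$ have at least $h/10\geq t$ common green neighbours in $U$, so the graph on $L_1$ is complete. Among any three vertices of $L_2$, some two have at least $(6h/5-h)/3\geq t$ common blue neighbours in $U$, so the graph on $L_2$ has independence number at most two. By Lemma~\ref{lem:posa}, three auxiliary cycles partition $L_1\cup L_2$.

Replace each auxiliary cycle $v_1\dots v_j$ by $v_1w_1\dots v_jw_j$, where $w_i\in U$ is joined to $v_i$ and $v_{i+1}$ in the relevant colour, with indices modulo $j$. (For $j=1$ this gives an edge, and for $j=2$ a 4-cycle.) In total we need at most $t$ vertices $w_i$, and there are at least $t$ candidates for each, so we can choose them distinct. Treat the vertices of $L\setminus L_0$ on the side opposite to $V$ in the same way. This gives six disjoint monochromatic cycles that cover $L\setminus L_0$ and exactly $|L\setminus L_0|\leq t$ vertices of $U\cup V$.

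Let $H$ be the red graph on the vertices that are still uncovered, namely $L_0$ and the rest of $U\cup V$. It is balanced, as all cycles chosen so far are. By~(\ref{itm:deg}) and the definition of $L_0$, its minimum degree is at least $h/20-t\geq 4t$. Since $|L_0|\leq t$, any two $2t$-sets on opposite sides of $H$ contain $t$-subsets of $U$ and $V$, and so by~(\ref{itm:hole}) there is an edge of $H$ between them. Lemma~\ref{lem:ham} with $k=2t$ yields a red Hamilton cycle of $H$. We have thus partitioned the vertices of $\kn$ into at most $5+6+1=12$ monochromatic cycles.\qed

\end{document}
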